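\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\mathbf{1}}
\begin{document}

\title{Time asymmetry of mean moment rate profiles of earthquake ruptures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Earthquakes, Barkhausen pulses and other avalanches often grow faster than they decay, although mean field theory gives a symmetric parabola for their average shape. Delayed triggering, for example by transient strengthening of a fault, is a suspected cause, but the evidence has come from simulations and special models. We determine the sign of the asymmetry exactly for a mean field fault with memory. If the rate at which a failed cell loads the others does not increase with time, then on average an earthquake releases at least as much moment in an initial time window as in the final window of the same length. This holds for every window, duration and total moment, for arbitrary stress drops, at any distance from the critical point, and on a finite fault for events too small to make a cell fail twice. The proof writes the asymmetry as a sum of nonnegative terms, and it identifies the cases in which the profile is symmetric. An asymptotic expansion at the critical point gives, in addition, a universal function for the odd part of the profile.
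\end{abstract}

\maketitle

\section{Introduction}

The growth and arrest of an earthquake are recorded in its moment rate $dM/dt$, where $M(t)$ is the seismic moment released up to time $t$. Individual records are irregular, but averages over events of given total moment $M_0$ or given duration $T$ have reproducible shapes \cite{houston,mdb,meier}. Mehta, Dahmen and Ben-Zion \cite{mdb} compared such averages with the scaling functions of a critical mean field fault. At fixed duration the prediction is
\begin{equation}
\la dM/dt\,|\,T\ra \propto T\,x(1-x), \qquad x=t/T. \label{parabola}
\end{equation}
The observed profiles leaned toward early times, although the effect was not statistically significant in their data. They suggested several possible causes: an initial large asperity, the finite size of the fault, early aftershocks, and a transient strengthening of the failure thresholds.

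An asymmetry of the same sign is found in Barkhausen noise \cite{zapperi} and in the failure of quasibrittle materials \cite{vu}. Theory has since produced it in simulations of a domain wall with eddy currents \cite{zapperi}, in Markov branching processes with infinite offspring variance \cite{gd}, and in a two component Gaussian model \cite{bp}. For a domain wall with memory the profile is known analytically at fixed size \cite{dlw}. Conditioning on the duration is harder, and a recent study points out that there is no general theoretical control of the asymmetry \cite{bp}.

Here we obtain such control for the mean field fault with an arbitrary nonincreasing memory kernel. We prove that
\begin{equation}
\la M(a)\,|\,T,M_0\ra \;\ge\; \la M_0-M(T-a)\,|\,T,M_0\ra , \qquad 0\le a\le T. \label{main}
\end{equation}
The inequality requires neither criticality, nor long durations, nor weak memory. It applies to both kinds of average considered in \cite{mdb}.

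In sections \ref{model} and \ref{dynam} we define the model and its memory kernel. In section \ref{mapping} we reduce it exactly to a sum over trees. Section \ref{shapes} gives the precise result, which is proved in Appendices \ref{sign} and \ref{symmetric}. In section \ref{scaling} we estimate the size of the asymmetry at the critical point, and in section \ref{discussion} we compare with earlier work and state the limitations.

\section{\label{model}Earthquake Model}

We use the mean field form \cite{fisher,deb} of the model of Ben-Zion and Rice \cite{bzr}. The fault consists of $N$ cells. Cell $j$ fails when its stress $\tau_j$ reaches a threshold $\tau_{s,j}$. It then slips, its stress falls by $m_j>0$, and a stress $cm_j/N$ is passed to every other cell. The conservation parameter $c$ is critical at $c=1$. The stress drops $m_j$ are arbitrary fixed numbers and represent the disorder.

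Initially the gaps $\xi_j=\tau_{s,j}-\tau_j$ are independent and uniform on $(0,m_j)$. Slow loading closes all gaps by $\xi_{\min}=\min_j\xi_j$, and the first cell then fails at time $t=0$. External loading is negligible during the event.

To define a moment rate we give the slip a time course. A cell that fails at time $t_j$ has completed a fraction $S(t-t_j)$ of its slip at time $t$. The slip velocity $s=S'$ is a nonincreasing probability density on $[0,t_r]$, where $t_r$ is the rise time. Slip is proportional to stress drop, so in suitable units
\begin{equation}
M(t)=\sum_{j\in A}m_jS(t-t_j),\qquad M_0=\sum_{j\in A}m_j,\qquad T=L+t_r. \label{moment}
\end{equation}
Here $A$ is the set of cells that fail and $L=\max_j t_j$ is the time of the last failure.

\section{\label{dynam}Dynamical Weakening and Strengthening}

With dynamical weakening $0\le\epsilon<1$, a cell that has completed its slip must regain a stress $(1-\epsilon)m_j$ to fail again. We consider events with
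\begin{equation}
\xi_{\min}+cM_0/N<(1-\epsilon)\min_j m_j , \label{small}
\end{equation}
so that no cell fails twice. When the stress drops are of comparable size, this allows a finite fraction of the fault to fail. It excludes the system-wide characteristic earthquakes.

With transient strengthening, the failure of cell $i$ raises all thresholds by $m_ih(t-t_i)/N$, where $h(0)=h(\infty)=0$. That failure therefore closes every other gap by $m_i\Phi(t-t_i)/N$, with
\begin{equation}
\Phi=cS-h,\qquad \phi=\Phi'.
\end{equation}
Both functions vanish at negative times. We call $\phi$ the memory kernel and assume that
\begin{equation}
\phi \text{ is nonnegative and nonincreasing on } (0,\infty). \label{hyp}
\end{equation}
We take $\phi$ to be right continuous. It may have an integrable singularity at $t=0$.

Without strengthening, $\phi=cs$ satisfies Eq.~(\ref{hyp}). Now suppose that the thresholds rise with the slip and heal at a nonincreasing rate $\chi$, with $\int\chi=1$. Then $h(t)=\eta[S(t)-\int_0^t\chi]$ and
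\begin{equation}
\phi=(c-\eta)s+\eta\chi , \label{strength}
\end{equation}
which satisfies Eq.~(\ref{hyp}) for every strength $0\le\eta\le c$. The parameter $\eta$ plays the role of $|\epsilon|$ in the strengthening regime of \cite{mdb}. Logarithmic healing corresponds to $\chi\propto1/(t+t_0)$ up to a finite healing time.

If $\phi$ vanishes beyond $t_r$ and $s>0$ before $t_r$, then $T$ is the first time at which the moment rate returns to zero. If the healing outlasts the slip, an event includes its aftershocks.

\section{\label{mapping}Mapping to Weighted Trees}

During an event the gaps close by a further amount $\Lambda(t)=N^{-1}\sum_{i\in A}m_i\Phi(t-t_i)$. Cell $j$ fails at $t_j$ when $\xi_j=\xi_{\min}+\Lambda(t_j)$. Since $\Lambda(t_j)$ depends only on earlier failures, the change of variables from gaps to failure times is triangular. The joint density of $\xi_{\min}$, the set $A$, its first cell $i_0$ and the remaining failure times is therefore
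\begin{equation}
\prod_{j\in A}\frac1{m_j}\;\prod_{j\notin A}\Big(1-\frac{\xi_{\min}+cM_0/N}{m_j}\Big)\prod_{j\in A\setminus i_0}\Lambda'(t_j).
\end{equation}
The first two factors and condition (\ref{small}) depend only on $\xi_{\min}$ and $A$. Given these, the first cell and the failure times have a density proportional to
\begin{equation}
W=\prod_{j\in A\setminus i_0}\;\sum_{i:\,t_i<t_j}m_i\,\phi(t_j-t_i). \label{weight}
\end{equation}
The fault size has dropped out. Expanding the product gives a sum over trees on $A$ rooted at $i_0$, in which an edge $i\to j$ has weight $m_i\phi(t_j-t_i)$.

The same weight describes a cluster of a Hawkes process \cite{hawkes} with independent marks, given its marks. Our results thus also apply to the epidemic type aftershock sequence (ETAS) model \cite{ogata}, whose Omori kernel satisfies Eq.~(\ref{hyp}).

\section{\label{shapes}Moment Rate Shapes}

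Assign to each cell a weight $\gamma_j>0$ that is a nondecreasing function of $m_j$. The choice $\gamma_j=m_j$ measures moment, and $\gamma_j=1$ counts failures. For $0<a<L$ we compare the two ends of an event through
\begin{equation}
\Delta(a|L,A)=\Big\la\sum_{j\in A}\gamma_j\big[\ind(t_j\le a)-\ind(L-t_j\le a)\big]\Big\ra , \label{delta}
\end{equation}
where the average is taken with the weight (\ref{weight}) at fixed $L$ and $A$. Our main result is the following.

\emph{Under Eq.~(\ref{hyp}), for every finite set $A$, every $L>0$ at which the density of the last failure time is positive, and every $0<a<L$,}
\begin{equation}
\Delta(a|L,A)\ge0. \label{theorem}
\end{equation}
\emph{For $\gamma_j=m_j$ there are two cases. If all stress drops in $A$ are equal and $\phi$ takes only one positive value on $(0,L)$, then $\Delta=0$. Otherwise $\Delta>0$ for all $0<a<L$, once the size of $A$ exceeds a number that depends only on $L$ and on the range of $\phi$.}

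To deduce Eq.~(\ref{main}), note that $S(t)\ge1-S(t_r-t)$ because $s$ is nonincreasing. Equation (\ref{moment}) then gives, event by event,
\begin{equation}
M(a)-[M_0-M(T-a)]\ge\sum_jm_j\big[S(a-t_j)-S(a-L+t_j)\big].
\end{equation}
The mean of the right side is $\int s(r)\Delta(a-r|L,A)\,dr\ge0$, where $\Delta$ is set to zero outside $(0,L)$. For a single cell the right side vanishes. Averaging over $\xi_{\min}$ and over the sets $A$ of moment $M_0$ proves Eq.~(\ref{main}).

Integrating Eq.~(\ref{main}) over $a$ shows that the mean centroid time lies in the first half of the event:
\begin{equation}
\Big\la\frac1{M_0}\int t\,dM(t)\,\Big|\,T,M_0\Big\ra\le\frac T2 . \label{centroid}
\end{equation}
Since Eq.~(\ref{main}) holds at each $T$ and $M_0$, it survives any rescaling of events by their duration and moment, and any pooling of the rescaled events.

The smallest events show the two sources of asymmetry. For two cells, and for three cells of unit stress drop, Eq.~(\ref{weight}) with $\gamma_j=m_j$ gives respectively
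\begin{equation}
\Delta=\frac{(m_1-m_2)^2}{m_1+m_2},\qquad
\Delta=\frac{\phi(L)\,[\Phi(a)+\Phi(L-a)-\Phi(L)]}{\phi(L)\Phi(L)+\int_0^L\phi(t)\phi(L-t)\,dt}. \label{examples}
\end{equation}
The first expression comes from disorder and the second from the decay of $\phi$. In larger events, different trees contribute with opposite signs. Appendix \ref{sign} shows that their sum can nevertheless be rearranged into nonnegative terms of these two kinds.

Some condition like Eq.~(\ref{hyp}) is necessary. The second expression in Eq.~(\ref{examples}) is negative if $\phi$ increases on $(0,L)$. Parallel updating, in which every delay is exactly one time step, also violates the inequality for equal cells: the first step contains one failure, while the last may contain several.

The cumulative form of Eq.~(\ref{main}) is also necessary, because the rates need not be ordered pointwise. Take two equal cells, a strictly decreasing $s$, and $t_r/2<t<L<t_r$. The rate at $t<T/2$ is proportional to $s(t)$, and the rate at $T-t$ to the larger value $s(t_r-t)$.

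\section{\label{scaling}Scaling at the Critical Point}

We now estimate the size of the effect for long events, with $N\to\infty$ and $c=1$. Unlike the preceding section, this estimate rests on an asymptotic expansion whose remainders we have not bounded.

Let the stress drops be bounded and let $\phi$ decay at least exponentially. Write $\mu_k=\int t^k\phi(t)\,dt$, and let $\la m^k\ra$ be the moments of the stress drops of failing cells, in units with $\la m\ra=1$. The mean profile $V(t)=\la dM/dt\,|\,T\ra$ is $(\la m^2\ra/\mu_1^2)\,Tx(1-x)$ to leading order, in agreement with Eq.~(\ref{parabola}). For its odd part, Appendix \ref{expansion} gives
\begin{equation}
V(t)-V(T-t)\simeq\frac{\la m^2\ra}{\mu_1^2}\,(1-2x)\Big[\kappa\ln\frac{Tx(1-x)}{\mu_1}+\text{const}\Big], \label{odd}
\end{equation}
where
\begin{equation}
\kappa=\Big(\frac{\mu_2}{\mu_1}-\frac43\mu_1\Big)+\frac23\mu_1\Big(\frac{\la m^3\ra}{\la m^2\ra^2}-1\Big). \label{kappa}
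\end{equation}
The function of $x$ and $T$ is universal. The details of the fault enter only through the amplitudes and the constant.

The two terms of $\kappa$ are again memory and disorder. A variable with a nonincreasing density is the product of a uniform variable and an independent positive one. Hence $\mu_2\ge\frac43\mu_1^2$, with equality only for a box kernel. The second term is nonnegative by the Cauchy--Schwarz inequality, and vanishes only for equal stress drops. Thus $\kappa=0$ exactly in the symmetric case of section \ref{shapes}.

The relative asymmetry decays as $(\kappa/T)\ln T$. For Eq.~(\ref{strength}) with exponential healing on a time $t_h$, and with $t_r/t_h\ll\eta\ll1$, one finds $\kappa\simeq2t_h$. In this regime the asymmetry measures the healing time and is insensitive to the strength $\eta$.

\section{\label{discussion}Discussion}

The result sorts the explanations proposed in \cite{mdb}. Transient strengthening and the aftershocks it produces give an asymmetry of the observed sign at every strength allowed by Eq.~(\ref{strength}). Unequal stress drops do the same, without any assumption that the rupture starts on an asperity. The finite number of cells has no effect once the set of failing cells is given, although mean field theory cannot address the geometry of a finite fault. Equation (\ref{main}) can be tested without a data collapse or a fitted exponent, and a significant violation would exclude the whole class of models.

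The relation to the closest earlier studies is as follows.

(1) Gleeson and Durrett \cite{gd} derived the profile at fixed duration for Markov branching processes. They showed that the critical limit shape leans to the left for power law offspring distributions of infinite variance, and is parabolic when the variance is finite. They examined non-Markovian dynamics by simulation. Equation (\ref{theorem}) fixes the sign at finite duration, with memory, and even at fixed size. It shows that a finite variance generally leaves a strict asymmetry.

(2) Zapperi \emph{et al.} \cite{zapperi} obtained asymmetric pulses numerically for a retarded domain wall. Dobrinevski, Le Doussal and Wiese \cite{dlw} solved a model of this kind at fixed size, and noted that the shape at fixed duration is hard to treat analytically. Baldassarri and Puglisi \cite{bp} computed the mean bridge shape of a two component Gaussian process and surveyed its skewness numerically. These studies treat different, continuum models and do not prove a general inequality.

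(3) Time reversal symmetry is known for birth and death processes \cite{aldous} and for splitting trees \cite{davila}, and our symmetric case is an instance of it. Duration statistics of Hawkes clusters have been studied in \cite{hawkes,daw}. The new element here is the inequality away from the reversible case.

Several questions remain open. Our results concern a common time course of slip and independent initial gaps. For long-lived strengthening they describe the whole triggered sequence, and not the first subevent alone, which is the quantity studied in \cite{zapperi}. They determine the sign of the centroid shift, but not that of the third central moment. Finally, fluctuations below the upper critical dimension produce an asymmetry of a different origin \cite{laurson,dlw2}, to which the proof does not apply.

\appendix

\section{\label{sign}Determination of the Sign of the Asymmetry}

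We first assume that $\phi$ is smooth on $[0,\infty)$. The mean activity obeys a linear equation in the time since the first failure. Its mirror image obeys the same equation in the time remaining until the last failure. As for a Lax pair \cite{lax}, we compare the two through the commutator of the operators. Here the commutator does not vanish, but its integral along the event has a sign.

\subsection{Generating functions}

Attach to each cell a commuting variable $z_j$ with $z_j^2=0$, and let $z_A=\prod_{j\in A}z_j$. All series below are then finite sums. We write $f\succeq0$ if the coefficient of every $z_A$ in $f$ is nonnegative. Sums, products and integrals preserve this property.

Let the coefficient of $z_A$ in $F(L)$ be the weight (\ref{weight}), summed over $i_0$ and integrated over all failure times in $[0,L]$. Removing the root splits a tree into subtrees, which gives, as in \cite{hawkes},
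\begin{equation}
F(L)=\sum_jz_je^{m_jy(L)},\qquad y(L)=\int_0^L\phi(r)F(L-r)\,dr. \label{F}
\end{equation}
We also define
\begin{equation}
p(L)=\sum_jz_jm_je^{m_jy(L)},\qquad q(L)=\sum_jz_j\gamma_je^{m_jy(L)}.
\end{equation}
The series $F,y,p,q$ and their first derivatives are all $\succeq0$.

Now mark one cell $j$ and give it the extra weight $\gamma_j$. Let $n(a,b)$ be the generating function of marked events in which the marked cell fails at most $a$ after the first failure and at most $b$ before the last. It is the distribution function of a measure $n(da,db)\succeq0$ on the quadrant $a,b\ge0$. From now on $L=a+b$, and $p$ without an argument means $p(a+b)$.

For a smooth function $f$ on the quadrant, define
\begin{equation}
R_af=\phi(a)f(0,b)+\int_0^a\phi(a-a')\,\partial_af(a',b)\,da'
=\phi(0)f(a,b)+\int_0^a\phi'(r)f(a-r,b)\,dr, \label{R}
\end{equation}
and $X_a=\partial_a-pR_a$. The operators $R_b$ and $X_b$ act in the same way on $b$.

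If the marked cell is the root, the weight is $q(b)$. Otherwise exactly one subtree of the root contains the mark, and all other subtrees must end by time $a+b$. The root and these other subtrees contribute the factor $p(a+b)$. Hence
\begin{equation}
n(0,b)=q(b),\qquad X_an=0. \label{neq}
\end{equation}
The mirror image $n^\dagger(a,b)=n(b,a)$ satisfies $X_bn^\dagger=0$. Because $p$ has no constant term, induction on $|A|$ shows that all coefficients are smooth on the closed quadrant.

Let $\partial_t=\partial_a-\partial_b$ be the derivative at fixed $L$, and put
\begin{equation}
E(a,b)=\int_0^a[n(t,L-t)-n(L-t,t)]\,dt,\qquad D=\partial_a\partial_bE.
\end{equation}
Then $E$ vanishes on both axes and $\partial_tE=n-n^\dagger$. It follows that $\partial_tD=\partial_a\partial_b(n-n^\dagger)$ and $D(0,L)=\partial_bn(0,L)-\partial_an(L,0)$. Therefore
\begin{equation}
D(a,b)=\partial_bn(0,L)-\partial_an(L,0)+\int_0^a\big[(\partial_a\partial_bn)(t,L-t)-(\partial_a\partial_bn)(L-t,t)\big]dt.
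\end{equation}
The first two terms are the weights for marking the first and the last cell. The integral compares the other cells in the two windows of Eq.~(\ref{delta}). In terms of the coefficients of $z_A$,
\begin{equation}
\Delta(a|L,A)=D_A(a,L-a)/F_A'(L).
\end{equation}
We must show that $D\succeq0$.

\subsection{The disorder term}

Let $R$ denote the operator (\ref{R}) on functions of one variable, and define
\begin{equation}
\omega_\gamma=q'-pRq,\qquad \omega_m=p'-pRp.
\end{equation}
The second is the case $\gamma_j=m_j$ of the first. We have $q'=y'\sum_iz_i\gamma_im_ie^{m_iy}$, and
\begin{align}
y'(L)=RF(L)&=\sum_jz_j\Big[\phi(L)+m_j\int_0^L\phi(L-r)y'(r)e^{m_jy(r)}dr\Big],\\
Rq(L)&=\sum_jz_j\gamma_j\Big[\phi(L)+m_j\int_0^L\phi(L-r)y'(r)e^{m_jy(r)}dr\Big].
\end{align}
Substituting, and combining the terms $(i,j)$ and $(j,i)$, gives
\begin{align}
\omega_\gamma(L)=\sum_{i<j}z_iz_j(\gamma_i-\gamma_j)\Big\{&\phi(L)\big[m_ie^{m_iy(L)}-m_je^{m_jy(L)}\big]\nonumber\\
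&+m_im_j\int_0^L\phi(L-r)y'(r)e^{(m_i+m_j)y(r)}\big[e^{m_iY}-e^{m_jY}\big]dr\Big\}, \label{omega}
\end{align}
where $Y=y(L)-y(r)\succeq0$. When the square brackets are expanded, each term carries a factor $(\gamma_i-\gamma_j)(m_i^k-m_j^k)\ge0$. Thus $\omega_\gamma\succeq0$ and $\omega_m\succeq0$.

\subsection{The commutator}

Since $\partial_a$ commutes with $R_b$, and $\partial_b$ with $R_a$,
\begin{equation}
[X_a,X_b]n=p'\,(R_a-R_b)n+p\,[R_a(pR_bn)-R_b(pR_an)]. \label{comm}
\end{equation}
Below, $\iint$ is the integral against $n(da',db')$ over $[0,a]\times[0,b]$, and $u=a-a'$, $v=b-b'$. In this notation $R_an=\iint\phi(u)$ and $R_bn=\iint\phi(v)$.

Let $\pi\succeq0$ be the measure on $[0,L]$ with $\pi([r,L])=p(L-r)$. It has density $p'(L-r)$ and an atom $p(0)$ at $r=L$. The second form of Eq.~(\ref{R}) gives
\begin{equation}
R_a(pR_bn)=\iint\phi(v)\Big[\phi(0)p(L)+\int_0^u\phi'(r)p(L-r)\,dr\Big]
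=\iint\phi(v)\int\phi(u\wedge r)\,\pi(dr),
\end{equation}
where $u\wedge r=\min(u,r)$. Also $p'=\omega_m+p\int\phi(r)\,\pi(dr)$, by the definition of $\omega_m$. Equation (\ref{comm}) becomes $[X_a,X_b]n=\iint k_L(u,v)$, with
\begin{align}
k_L(u,v)&=\omega_m(L)\,[\phi(u)-\phi(v)]+p(L)\int B(u,v,r)\,\pi(dr), \label{k}\\
B(u,v,r)&=\phi(r)[\phi(u)-\phi(v)]+\phi(u\wedge r)\phi(v)-\phi(v\wedge r)\phi(u).
\end{align}
The kernel $k_L$ is antisymmetric in $u$ and $v$. For $u\le v$,
\begin{equation}
B(u,v,r)=\begin{cases}0,&r\le u,\\ \phi(v)\,[\phi(u)-\phi(r)],&u<r\le v,\\ \phi(r)\,[\phi(u)-\phi(v)],&r>v.\end{cases} \label{B}
\end{equation}
By Eq.~(\ref{hyp}), $k_L(u,v)\succeq0$ for $u\le v$. This is the only place in this appendix where the monotonicity of $\phi$ is used.

\subsection{Integration along the event}

Put $P=X_bE$ and $Q=X_aP$. The derivative $\partial_t$ commutes with multiplication by $p(a+b)$. By Eq.~(\ref{R}), it commutes with $R_b$ on functions that vanish at $b=0$, and with $R_a$ on functions that vanish at $a=0$. Since $E(a,0)=0$ and $P(0,b)=0$,
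\begin{equation}
\partial_tP=X_b(n-n^\dagger)=X_bn,\qquad
\partial_tQ=X_aX_bn=[X_a,X_b]n .
\end{equation}
On the axis $a=0$, again because $P(0,b)=0$,
\begin{equation}
Q(0,b)=\partial_aP(0,b)=\partial_tP(0,b)=X_bn(0,b)=\omega_\gamma(b).
\end{equation}

We integrate $\partial_tQ$ at fixed $L$, from $(0,L)$ to $(a,b)$. A point $(a',b')$ with $a'\le a$ and $a'+b'\le L$ contributes the integral of $k_L(r,\sigma-r)$ over $0<r<u\wedge\sigma$, where $\sigma=L-a'-b'$. If $b'>b$, the range is all of $(0,\sigma)$ and the integral vanishes by antisymmetry. If $b'\le b$, then $\sigma=u+v$ and antisymmetry reduces the range to $0<r<u\wedge v$. Hence
\begin{equation}
Q(a,b)=\omega_\gamma(L)+\iint\int_0^{u\wedge v}k_L(r,u+v-r)\,dr. \label{Q}
\end{equation}
In this range $r\le u+v-r$, so $Q\succeq0$.

It remains to recover $D$. Let $*_a$ and $*_b$ denote convolution from zero in one variable. Using $P(0,b)=E(a,0)=0$, the definitions of $Q$ and $P$ read
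\begin{align}
\partial_aP&=Q+p\,(\phi*_a\partial_aP), \label{V1}\\
\partial_bE&=P+p\,(\phi*_b\partial_bE). \label{V2}
\end{align}
Differentiating Eq.~(\ref{V2}) with respect to $a$ gives
\begin{equation}
D=\partial_aP+p'\,(\phi*_b\partial_bE)+p\,(\phi*_bD). \label{V3}
\end{equation}
Since $p\succeq0$ has no constant term, each of these equations is solved by a finite iteration that preserves positivity. Equation (\ref{V1}) gives $\partial_aP\succeq Q$, and hence $P\succeq0$. Equation (\ref{V2}) then gives $\partial_bE\succeq0$. Finally, Eq.~(\ref{V3}) gives
\begin{equation}
D\succeq Q\succeq0. \label{DQ}
\end{equation}
This proves Eq.~(\ref{theorem}) for smooth kernels. Equations (\ref{omega}), (\ref{k}) and (\ref{B})--(\ref{V3}) express the asymmetry exactly as a sum of nonnegative terms.

\subsection{General kernels}

For any $\phi$ obeying Eq.~(\ref{hyp}), let $\phi_\delta(t)=\int\phi(t+\delta r)\zeta(r)\,dr$, where $\zeta$ is a smooth probability density supported in $[1,2]$. The kernel $\phi_\delta$ is smooth and nonincreasing on $[0,\infty)$, and it increases to $\phi$ at every $t>0$ as $\delta\downarrow0$.

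Each coefficient of $D$ is a difference of two positive sums of tree integrals, and both converge by monotone convergence. The limits are finite. Indeed, the path from the first to the last cell gives a convolution power of $\phi$ at $L>0$, and every other edge gives at most $\Phi(L)$, apart from factors $m_j$ and $\gamma_j$. The nonnegative integrands that define $Q$ converge pointwise. By Fatou's lemma, Eq.~(\ref{DQ}) holds for $\phi$.

\section{\label{symmetric}Determination of the Symmetric Case}

Take $\gamma_j=m_j$. Suppose first that the stress drops are equal, and that on $(0,L)$ the kernel is constant up to a time $\ell$ and zero afterwards. If $\ell\ge L$, the weight $W$ does not depend on the intermediate failure times, so $\Delta=0$.

If $\ell<L$, let $Z(t)$ count the intervals $[t_j,t_j+\ell)$ that contain $t$. Then $W$ is proportional to the product of the values of $Z$ just before its upward steps, omitting the first. The weight of the reflected event $t_j\to L-t_j$ is the product of the values just after the downward steps, omitting the last. The path $Z$ starts and ends at zero, so it makes as many steps $k\to k+1$ as steps $k+1\to k$. The two products agree, and $\Delta=0$.

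For the converse we use $D\succeq Q$. Every sufficiently large set of cells can form a chain of positive weight with any prescribed length up to $L$, and with a marked cell at any intermediate time. For such sets, the coefficients of $y'$, of $p'$ and of the density of $n$ are positive at all positive times up to $L$. The required size depends only on $L$ and on the range of $\phi$.

If $m_i\ne m_j$ for two cells of $A$, Eq.~(\ref{omega}) contains the term
\begin{equation}
z_iz_jm_im_j(m_i-m_j)^2\int_0^L\phi(L-r)\,y'(r)\,Y\,dr .
\end{equation}
Dividing the remaining cells into two large sets, one for $y'$ and one for $Y$, shows that the coefficient of $z_A$ is positive.

If $\phi$ takes two positive values on $(0,L)$, right continuity gives an interval $I\subset(0,L)$ on which $0<\phi<\phi(0^+)$. By Eq.~(\ref{B}), $B(u,v,r)>0$ for small $u$ and for $v,r$ in the interior of $I$. The inner integral in Eq.~(\ref{Q}) therefore has a positive coefficient for every large set, whenever $u,v>0$ and $u+v$ lies in the interior of $I$. Since $u+v<a+b$, a nonempty open set of such pairs has $u<a$ and $v<b$. Dividing $A$ into one large set for $k_L$ and one for $n$ gives $Q_A>0$. In both cases $\Delta>0$ for all $0<a<L$.

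\section{\label{expansion}Expansion for Long Events}

This appendix derives Eq.~(\ref{odd}) as a formal expansion. The preceding appendices do not depend on it.

For $N\to\infty$ and $c=1$, the sum $\sum_jz_j(\cdots)$ is replaced by the average $\la e^{-m}(\cdots)\ra$ over failing cells. Then $\bar F=1-F$ is the probability that the last failure occurs after $L$. With $w=1-y$, Eq.~(\ref{F}) at large $L$ becomes
\begin{equation}
\bar F=w-\tfrac12\la m^2\ra w^2+\tfrac16\la m^3\ra w^3+\dots,\qquad
w=\bar F-\mu_1\bar F'+\tfrac12\mu_2\bar F''+\dots
\end{equation}
Inserting $\bar F'=-\alpha\bar F^2+\beta\bar F^3+\dots$ and matching powers gives
\begin{equation}
\alpha=\frac{\la m^2\ra}{2\mu_1},\qquad \mu_1\beta=\mu_2\alpha^2-\tfrac12\la m^2\ra^2+\tfrac16\la m^3\ra .
\end{equation}
The ratio $\beta/\alpha^2$ is the constant $\kappa$ of Eq.~(\ref{kappa}). The variable $\theta=1/(\alpha\bar F)$ satisfies $\theta'=1-\kappa/\theta+\dots$, so that
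\begin{equation}
\theta(L)=L-\kappa\ln L+\text{const}+\dots,\qquad \frac{F''}{F'}=-\frac2\theta+\frac{3\kappa}{\theta^2}+\dots
\end{equation}
A logarithm of this kind is familiar from the survival probability of critical Markov branching processes \cite{zolotarev}.

By Eq.~(\ref{neq}), $\partial_an$ obeys the same linear equation in $a$ as $F'(a+b)$, apart from a source at $a=0$. Once $a$ is large compared with the memory time, the two are proportional: $\partial_an=C(b)F'(a+b)$. For $a\ll b$ we have $p\simeq1$, and the renewal theorem gives $\partial_an\simeq1/\mu_1$, with corrections in powers of $1/\theta(b)$. Thus
\begin{equation}
C(b)=\frac{\alpha}{\mu_1}\big[\theta(b)^2+C_1\theta(b)+\dots\big]
\end{equation}
for some constant $C_1$. For an exponential kernel the proportionality is exact, with $C(b)=p(b)/[\mu_1y'(b)]$.

The mean moment of the cells failing per unit time at time $a$, given $L$, is $\partial_a\partial_bn/F'(L)=C'(b)+C(b)F''(L)/F'(L)$. With $x=a/L$ fixed, this equals
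\begin{equation}
\frac{2\alpha}{\mu_1}\Big[Lx(1-x)+\kappa(1-2x)\ln b-\kappa(1-x)^2\ln L+\Pi(x)+o(1)\Big],
\end{equation}
where $\Pi$ is a quadratic polynomial. Now $\Pi(x)-\Pi(1-x)$ is a multiple of $1-2x$. Subtracting the mirror image therefore leaves $(2\alpha/\mu_1)(1-2x)[\kappa\ln(ab/L)+\text{const}]$. Convolution with the slip velocity $s$, and the replacement of $L$ by $T=L+t_r$, change only the constant. This gives Eq.~(\ref{odd}).

\end{document}
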